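\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\Sph{\mathbb S^2}
\def\ep{\varepsilon}
\def\vphi{\varphi}
\def\la{\lambda}
\def\k{\kappa}
\def\pa{\partial}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\I{\mathcal{I}}
\def\Hs{\mathcal{H}}
\def\Ad{Ad}
\def\lo{\mathrm{lo}}
\def\hi{\mathrm{hi}}

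\begin{document}
\title{Optimization of quasi-normal eigenvalues for 3-D Maxwell equations in patterned layers; growth of the maximal quality factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest quality factor $Q$ of a photonic crystal slab cavity, using the full three-dimensional Maxwell system. An admissible cavity consists of a bounded number of dielectric layers. Each layer carries an arbitrary measurable pattern, with no restriction on the size of its details. We prove that, at a given frequency, $Q$ is bounded uniformly over all patterns in a disc of radius $L$, and that the maximum of $\log Q$ has exact order $L$. This order is already achieved by microdisks. The maximum is attained if homogenized patterns are admitted. For a fixed design region and frequency $\alpha\to\infty$, the maximum of $\log Q$ lies between $c\alpha$ and $C\alpha\log\alpha\log\log\alpha$. The upper bounds follow from a quantitative unique continuation theorem for Maxwell equations whose permittivity is merely measurable in two variables and piecewise constant in the third.
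\end{abstract}

\noindent MSC-classes: 35Q61, 35B34, 35B60, 49R05, 78M50

\section{Introduction}

Optical cavities with long photon lifetimes are commonly made by etching a pattern through a thin dielectric layer, see e.g. \cite{AASN03}. The pattern is at the designer's disposal, and the aim is to make the radiative loss small. This leads to a basic question. How small can the loss be for a device of given size and given materials, if every pattern is allowed?

The oscillations $e^{\i\k t}(E,H)$ of a lossless non-magnetic cavity are described by the outgoing solutions of
\begin{equation}\label{e Max}
\curl E=-\i\k H,\qquad \curl H=\i\k\,\ep(x)E,\qquad x=(x',z)\in\R^2\times\R .
\end{equation}
The numbers $\k=\alpha+\i\beta\neq0$ for which a nontrivial outgoing solution exists are called \emph{quasi-eigenvalues}, or resonances. Here $\alpha$ is the frequency, $\beta\ge0$ is the rate of decay, and $Q=|\alpha|/(2\beta)$ is the \emph{quality factor}.

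Let us describe the admissible structures. Fix $b>1$. A \emph{block permittivity} is a measurable real matrix function of the form
\begin{equation}\label{e block}
\ep=\diag(\ep',\ep_3),\qquad \ep'\ \text{is a symmetric } 2\times2 \text{ matrix},\qquad 1\le\ep\le b .
\end{equation}
We say that $\ep$ has \emph{$J$ layers} $0=z_0\le z_1\le\dots\le z_J$ if it does not depend on $z$ in each of the sets $\R^2\times(z_{j-1},z_j)$. For $0<h\le L$, the design region is the cylinder
\[
\Omega=\Omega_{L,h}:=\{|x'|<L,\ 0<z<h\}.
\]
The family $\Ad=\Ad(L,h,J)$ consists of the block permittivities that have $J\ge1$ layers with $z_J\le h$ and are equal to $1$ outside $\Omega\cap\{z<z_J\}$. It contains all scalar structures with values $1$ and $b$ obtained by etching $J$ masks with vertical walls. Matrix values are included because they arise as limits of finer and finer masks.

Denote by $K(\ep)$ the set of quasi-eigenvalues of $\ep$, and put $K(\Ad):=\bigcup_{\ep\in\Ad}K(\ep)$. Following \cite{K13}, \emph{we consider the problem of finding}
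\begin{equation}\label{e I}
\I(\alpha):=\inf\{\im\k\ :\ \re\k=\alpha,\ \k\in K(\Ad)\},\qquad Q_{\max}(\alpha):=\frac{\alpha}{2\I(\alpha)},\qquad\alpha>0 .
\end{equation}

For 1-D wave equations, problem \eqref{e I} was posed in \cite{K13} in response to the computations of \cite{KS08,HBKW08}. It was shown there that the minimal decay rate is positive and attained, and the optimal structures were described. For further developments see \cite{OW13,KKV20}. For scalar equations in higher dimensions, lower bounds on decay rates come from Carleman estimates. At a high frequency $\alpha$ they have the form $e^{-C\alpha}$ for smooth coefficients \cite{B98}, and the form $\exp(-C\alpha^{4/3}\log\alpha)$ for bounded potentials \cite{KV19,S20}.

For the Maxwell system even the inequality $\I(\alpha)>0$ is a difficulty, since the coefficient being optimized belongs to the principal part. Unique continuation is known for Lipschitz and piecewise Lipschitz media \cite{NW12,BCT12}. It excludes $Q=\infty$ for each individual structure of this kind, but gives no bound that survives refinement of the pattern. Explicit bounds for $L^\infty$ coefficients were obtained in \cite{CMS23} under a monotonicity assumption that rules out trapping. On the other hand, Demchenko \cite{D12} constructed H\"older continuous anisotropic permittivity and permeability for which unique continuation fails. Eller and Karabash \cite{EK24} proved the existence of homogenized optimizers for Maxwell eigenproblems with absorbing boundary conditions. They observed that Demchenko's example gives a cavity with $Q=\infty$, and asked whether it is a limit of structures that can be fabricated. As far as we know, no finite bound on $Q$ that holds for all patterns has been available, even for a single layer.

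The main results are stated in Section \ref{s main}. They show that \emph{$Q_{\max}$ is finite and attained, and that at a fixed frequency and thickness}
\[
c\,\alpha L\ \le\ \log Q_{\max}(\alpha)\ \le\ C\,\alpha L\qquad\text{for all large } L .
\]
The left inequality is realized by a plain dielectric disk. So no photonic crystal or computer-generated pattern can improve the order of $\log Q$ of a microdisk. Moreover, no limit of non-magnetic structures with a bounded number of layers has $Q=\infty$. At high frequencies we determine the order of $\log Q_{\max}$ up to logarithmic factors. The power of $\alpha$ is $1$, in place of the power $4/3$ in the general scalar bound.

The idea is that light can always escape in the vertical direction. Inside one layer we write \eqref{e Max} as an evolution equation in $z$. Its generator is a bounded perturbation of a self-adjoint operator, whatever the pattern is. This first-order form is modelled on the one used for scalar equations in \cite{AAM10}; for Maxwell waveguides with $z$-independent coefficients see \cite{F18}. In Section \ref{s evol} we show that the growth rate of a solution is almost monotone inside a layer. This refines, in our setting, the logarithmic convexity method of Agmon and Nirenberg \cite{AN67}. The generators of adjacent layers have different domains, and the main step is to compare their growth rates. We do this in Section \ref{s apriori} by means of two quadratic forms that do not involve the pattern and are continuous across the interfaces. Section \ref{s lower} combines the resulting estimate with the outgoing condition, following the general scheme of \cite{B98}.

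Section \ref{s disk} treats microdisks. Their whispering gallery modes are well known in optics. Rigorous results exist for 2-D disks \cite{BDM21} and for the Maxwell system in a ball \cite{W26}. We need a 3-D disk of fixed thickness, and give a direct proof in the spirit of the passage from quasimodes to resonances \cite{TZ98}.

\textbf{Notation.} The letters $C$ and $c$ denote positive constants that may change from line to line and, unless stated otherwise, depend only on $b$. The ball of radius $r$ centered at $0\in\R^3$ is $\B_r$, and $\chi_S$ is the indicator function of a set $S$. Vectors are written as $E=(E',E_3)$. The operators $\nabla'$, $\Div'$, $\Delta'$ act in $x'$. For plane fields, $\rot v:=\pa_1v_2-\pa_2v_1$ and $\sigma v:=(v_2,-v_1)$. Unmarked norms and inner products are those of $L^2$ or of the Hilbert space under discussion. We put $\Lambda:=(1-\Delta')^{-1}$, and $\|v\|_{-1}:=\|\Lambda^{1/2}v\|$ is the norm of $W^{-1,2}(\R^2)$. Finally,
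\[
\ell(t):=\log(8+t),\qquad t\ge0 .
\]

\section{Optimal structures, the definition and main results}\label{s main}

For a compactly supported $P\in L^2(\R^3;\C^3)$, put
\[
G(\k)P:=(\k^2+\nabla\Div)(\Psi_\k*P),\qquad \Psi_\k(x):=\frac{e^{-\i\k|x|}}{4\pi|x|}.
\]
The fields $E=G(\k)P$ and $H=\i\k\curl(\Psi_\k*P)$ form the outgoing solution of
\[
\curl E=-\i\k H,\qquad \curl H=\i\k(E+P).
\]
As an operator in $L^2(\Omega;\C^3)$,
\begin{equation}\label{e G split}
G(\k)=-\Pi+G_1(\k).
\end{equation}
Here $\Pi\ge0$ is the compression to $\Omega$ of the orthogonal projection onto gradients, and $G_1(\k)$ is the convolution with $\k^2\Psi_\k+\nabla\nabla(\Psi_\k-\Psi_0)$. The power series of $\Psi_\k$ shows that this kernel is bounded by $C|\k|^2e^{|\k||x|}/|x|$. Hence $G_1$ is an entire family of compact operators, and
\begin{equation}\label{e G1}
\|G_1(\k)\|\le C|\k|^2L^2e^{3|\k|L}.
\end{equation}

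\begin{defn}
A number $\k\in\C\setminus\{0\}$ is a \emph{quasi-eigenvalue} of $\ep\in\Ad$ if the equation $E=G(\k)(\ep-1)E$ has a nonzero solution in $L^2(\Omega;\C^3)$. The structure $\ep$ is \emph{optimal} for the frequency $\alpha$ if $\alpha+\i\I(\alpha)\in K(\ep)$.
\end{defn}

We will often use scaling: the structure $\ep(\cdot/t)$, $t>0$, has the quasi-eigenvalues $t^{-1}K(\ep)$.

\begin{prop}\label{p closed}
The set $K(\Ad)\cup\{0\}$ is closed and lies in $\{\im\k\ge0\}$.
\end{prop}

This is the counterpart of results of \cite{K13,EK24}. The proof is in the next subsection. The following two theorems are the main results.

\begin{thm}\label{t lower}
There is $C=C(b)$ such that, for all $J\ge1$, $0<h\le L$, and $\alpha>0$,
\[
\I(\alpha)\ge\alpha e^{-\Theta},\qquad\text{where}\quad \Theta:=C^J(1+\alpha L)\,\ell(\alpha h)\log\ell(\alpha h).
\]
\end{thm}

\begin{thm}\label{t disk}
For every $h_0>0$ there are $c,L_0>0$, depending only on $b$ and $h_0$, with the following property. If $\alpha h\ge h_0$ and $\alpha L\ge L_0$, then some disk $\ep=1+(b-1)\chi_{\Omega_{R,d}}$ with $R\le L$ and $d\le h$ has a quasi-eigenvalue $\alpha+\i\beta$ with $\beta\le\alpha e^{-c\alpha L}$.
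\end{thm}

Together with Proposition \ref{p closed}, they immediately give the following.

\begin{cor}\label{c main}
Fix $b$ and $J$. In (ii) and (iii) the constants also depend on the other fixed parameters.
\begin{itemize}
\item[(i)] $\I(\alpha)>0$ for all $\alpha>0$, and an optimal structure exists whenever $\I(\alpha)<\infty$.
\item[(ii)] Fix $0<h_0\le h_1$. If $h_0\le\alpha h\le h_1$ and $\alpha L$ is large enough, then
\[
c\,\alpha L\le\log Q_{\max}(\alpha)\le C\,\alpha L .
\]
\item[(iii)] Fix $L$ and $h$. If $\alpha$ is large enough, then
\[
c\,\alpha\le\log Q_{\max}(\alpha)\le C\,\alpha\log\alpha\log\log\alpha .
\]
\end{itemize}
Statements (ii) and (iii) remain true if $\Ad$ is replaced by its subfamily of scalar structures taking only the values $1$ and $b$.
\end{cor}

Theorem \ref{t lower} is derived from a bound on the response of the cavity to a source of real frequency.

\begin{thm}\label{t resolvent}
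Let $\ep\in\Ad$ and $\alpha>0$. If $E,f\in L^2(\Omega;\C^3)$ satisfy $E=G(\alpha)[(\ep-1)E+f]$ in $\Omega$, then $\|E\|\le e^{\Theta}\|f\|$, with $\Theta$ of the same form as in Theorem \ref{t lower}.
\end{thm}

Behind these bounds is the following unique continuation estimate. In it the patterns may extend over the whole plane, and the media above and below them may be arbitrarily stratified.

\begin{thm}\label{t apriori}
Let $\ep$ be a block permittivity on $\R^3$ that has $J$ layers with $z_J=h$ and depends only on $z$ for $z\notin(0,h)$. Let $\alpha>0$ and $R\ge h$. Suppose that $U=(E,H)\in L^2(\R^3;\C^6)$ vanishes for $|z|>R$, and that
\[
g:=(\curl E+\i\alpha H,\ \curl H-\i\alpha\ep E)\in L^2(\R^3;\C^6).
\]
Then, with $C=C(b)$,
\[
\|U\|\le\alpha^{-1}\exp\bigl(C^J(1+\alpha R)\,\ell(\alpha h)\bigr)\,\|g\| .
\]
\end{thm}

Applying this to a solution multiplied by a cut-off function, we obtain a limit on confinement that needs no radiation condition. It therefore also covers infinite membranes and devices on a substrate.

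\begin{cor}\label{c shell}
Let $\ep$ be as in Theorem \ref{t apriori}, and let $R\ge\max(h,1/\alpha)$. Every solution $U\in L^2(\B_{2R})$ of \eqref{e Max} with $\k=\alpha$ satisfies
\[
\|U\|_{L^2(\B_R)}\le\exp\bigl(C^J\alpha R\,\ell(\alpha h)\bigr)\,\|U\|_{L^2(\B_{2R}\setminus\B_R)} .
\]
\end{cor}

\begin{rem}
(1) For a fixed design region and frequency, Theorem \ref{t lower} shows that a quality factor $Q$ requires at least $c\log\log Q-C$ layers, however fine the masks are.

(2) We do not know whether the factor $C^J$, or the logarithms in Corollary \ref{c main} (iii), can be reduced. We also do not claim that optimal structures take only two values, as they do in 1-D.
\end{rem}

\subsection{Proof of Proposition \ref{p closed}.}

If $\im\k<0$, the field associated with a quasi-eigenvalue decays exponentially. Then $\|\curl E\|^2=\k^2\langle\ep E,E\rangle$ on $\R^3$. Since $\k^2\notin[0,\infty)$, we get $E=0$, a contradiction.

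We use standard properties of H-convergence, see \cite{T09}. The symmetric matrix functions with $1\le\ep\le b$ form a sequentially compact set, and the convergence is local. Moreover, suppose that $\ep_n$ H-converges to $\ep$, that $E_n\rightharpoonup E$ in $L^2_{\mathrm{loc}}$, and that $\curl E_n$ and $\Div\ep_nE_n$ are bounded in $L^2_{\mathrm{loc}}$. Then $\ep_nE_n\rightharpoonup\ep E$.

Let $\ep_n\in\Ad$, $\k_n\in K(\ep_n)$, and $\k_n\to\k\ne0$. Passing to a subsequence, we may assume that the interfaces converge and that $\ep_n$ H-converges to some $\ep$. We may also assume that, in each layer, $\ep_n'$ H-converges in $\R^2$ and $\ep_{n,3}$ converges in the weak* sense. Apply the last property above to the fields $(\nabla'v_n(x'),0)$, where $v_n$ are the planar correctors, and to the field $(0,0,1)$. This shows that, in each limiting layer, $\ep$ is the block matrix formed by these two limits. So $\ep\in\Ad$.

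Let $E_n=G(\k_n)P_n$, where $P_n=(\ep_n-1)E_n$ and $\|E_n\|_{L^2(\Omega)}=1$. Along a subsequence, $P_n\rightharpoonup P$, and so $E_n\rightharpoonup E:=G(\k)P$ in $L^2_{\mathrm{loc}}(\R^3)$. The curls of $E_n$ are locally bounded in $L^2$, and $\Div\ep_nE_n=0$. Hence $P=(\ep-1)E$.

It remains to exclude $P=0$. In that case \eqref{e G split} gives $E_n+\Pi P_n\to0$ in $L^2(\Omega)$. Taking the inner product with $P_n$, we get $\langle(\ep_n-1)E_n,E_n\rangle\to0$. Therefore $P_n\to0$, and then $E_n\to0$ in $L^2(\Omega)$, a contradiction. \qed

\section{Growth rates for perturbations of self-adjoint evolutions.}\label{s evol}

In this section, $A_0$ is a self-adjoint operator in a Hilbert space $\Hs$, and
\begin{equation}\label{e A}
A=A_0+B,\qquad B^*=-B,\qquad \|B\|\le\sqrt b .
\end{equation}
The operator $\i A$ generates a strongly continuous group with $\|e^{\i yA}\|\le e^{\sqrt b|y|}$, $y\in\R$. We put $\la:=2\sqrt b$. By the Neumann series, $(A+\i\la)^{-1}$ exists and
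\begin{equation}\label{e res}
\|(A+\i\la)^{-1}\|\le1,\qquad \|A_0(A+\i\la)^{-1}\|\le2 .
\end{equation}

\begin{lem}\label{l rate}
Let $X\in L^2(I;\dom A_0)$ solve $\pa_zX=AX$ on an open interval $I$, and let $\eta>0$. Put
\[
m:=\|X\|^2+\eta^2,\qquad N:=\langle A_0X,X\rangle/m .
\]
Then $m$ is smooth, $\pa_z\log m=2N$, and
\[
N(s)\le N(t)+C\log(2+t-s)\qquad\text{for all } s<t \text{ in } I .
\]
\end{lem}

\begin{proof}
Replacing $\Hs$, $A$, $X$ by $\Hs\oplus\C$, $A\oplus0$, $(X,\eta)$, we may assume that $m=\|X\|^2$ and that $X$ does not vanish. The function $X(z+\i y):=e^{\i yA}X(z)$ is continuous and satisfies the Cauchy--Riemann equation in the sense of distributions. So it is holomorphic in $I+\i\R$. In particular, $X$ is smooth and takes values in $\dom A$.

Since $\re\langle BX,X\rangle=0$, we have $\pa_zm=2Nm$ and
\begin{equation}\label{e AN}
\pa_zN=\frac2m\Bigl(\|(A_0-N)X\|^2+\re\langle(A_0-N)X,BX\rangle\Bigr)\ge-\frac b2 .
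\end{equation}
We use this inequality only on intervals of length at most $1$.

For longer intervals, consider the subharmonic function $u:=\log\|X\|$ on $I+\i\R$. It satisfies
\[
|\pa_yu|=|\re\langle\i BX,X\rangle|/\|X\|^2\le\sqrt b .
\]
For $r>0$, let $\rho_r(y):=r^{-1}\max(1-|y|/r,0)$ and $u_r(z):=\int u(z+\i y)\rho_r(y)\,\d y$. Then $|u_r-u|\le\sqrt b\,r$ on $I$, and
\[
\pa_z^2u_r\ge-\int\pa_y^2u\;\rho_r\,\d y=\int\pa_yu\;\rho_r'\,\d y\ge-2\sqrt b/r .
\]
Consequently, whenever $z\pm r\in I$,
\begin{equation}\label{e Zyg}
u(z+r)-2u(z)+u(z-r)\ge-6\sqrt b\,r .
\end{equation}
Let $q(s,t):=(u(t)-u(s))/(t-s)$, which is the mean value of $N$ over $(s,t)$. By \eqref{e Zyg},
\[
q(s,s+r)\le q(s,s+2r)+3\sqrt b,\qquad q(t-2r,t)\le q(t-r,t)+3\sqrt b .
\]
Take the least integer $n\ge0$ with $r:=2^{-n}(t-s)\le1$. Using each of these inequalities $n$ times, and \eqref{e AN} at the two ends, we get
\[
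N(s)-\tfrac b4\le q(s,s+r)\le q(s,t)+3n\sqrt b\le q(t-r,t)+6n\sqrt b\le N(t)+\tfrac b4+6n\sqrt b . \qedhere
\]
\end{proof}

The next lemma will allow us to remove a source term.

\begin{lem}\label{l source}
Let $R\ge1$, let $I$ be an interval of length at most $R$, and let $f\in L^2(I;\Hs)$. Then the equation $\pa_zV_*=AV_*+(A+\i\la)^{-1}f$ has a solution on $I$ such that
\[
\sup_I\bigl(\|V_*\|+\|A_0V_*\|\bigr)\le e^{CR}\|f\|_{L^2(I;\Hs)} .
\]
\end{lem}

\begin{proof}
Put $\Gamma(\zeta):=\zeta^{-1}e^{\zeta^2/R}$ and, for $z\ne0$,
\[
\mathcal E(z):=\frac1{2\pi}\int_\R\Gamma(z-\i y)\,e^{\i yA}\,\d y .
\]
For $0<|z|\le R$,
\[
\|\mathcal E(z)\|\le\int_\R\frac{e^{R+\sqrt b|y|-y^2/R}}{|z-\i y|}\,\d y\le e^{CR}\bigl(1+\bigl|\log|z|\bigr|\bigr).
\]
So $\|\mathcal E(\cdot)\|$ has norm at most $e^{CR}$ in $L^2(-R,R)$. The distribution $(\pa_z-\i\pa_y)[\Gamma(z-\i y)]$ is $2\pi$ times the Dirac mass at the origin. Integration by parts in $y$ therefore shows that $(\pa_z-A)\mathcal E(z)v$ is $v$ times the Dirac mass at $z=0$, for every $v\in\dom A$. Thus
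\[
V_*(z):=(A+\i\la)^{-1}\int_I\mathcal E(z-s)f(s)\,\d s
\]
is a solution. The bound follows from \eqref{e res} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The proof of Theorem \ref{t apriori}: continuation through patterned layers.}\label{s apriori}

By scaling we take $\alpha=1$. Enlarging $R$, we assume $R\ge1$. We write $\ell=\ell(h)$. Norms of $U(z)$, $g(z)$, etc., are taken over $x'\in\R^2$.

\subsection{Two quantities that are continuous across interfaces.}

We first remove the gradient parts of the fields. Let $\mathcal G$ be the closure in $L^2$ of the gradients of test functions. Let $E^0$ be the projection of $E$ onto $\mathcal G$, orthogonal with respect to $\langle\ep\,\cdot,\cdot\rangle$. Let $H^0$ be the usual orthogonal projection of $H$ onto $\mathcal G$. Curls are orthogonal to $\mathcal G$, so the definition of $g$ gives $\|E^0\|+\|H^0\|\le C\|g\|$.

Subtract $(E^0,H^0)$ from $U$, and keep the notation $U$ and $g=(g_1,g_2)$ for the new field and source. Then
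\begin{equation}\label{e sys}
\curl E=-\i H+g_1,\qquad\curl H=\i\ep E+g_2,\qquad\Div\ep E=\Div H=0 .
\end{equation}
The new $\|g\|$ and $\|U\|_{L^2(|z|>R)}$ are bounded by $C$ times the old $\|g\|$. So it suffices to prove that
\begin{equation}\label{e goal}
\|U\|\le\exp(C^J\ell R)\,\delta\qquad\text{for every } \delta>\|g\|+\|U\|_{L^2(|z|>R)} .
\end{equation}

Put $D_3:=\ep_3E_3$. In components, \eqref{e sys} reads
\begin{equation}\label{e evol}
\begin{aligned}
\pa_zE'&=\nabla'E_3-\i\sigma H'+\sigma g_1', &\qquad \pa_zD_3&=-\Div'(\ep'E'),\\
\pa_zH'&=\nabla'H_3+\i\sigma\ep'E'+\sigma g_2', &\qquad \pa_zH_3&=-\Div'H',
\end{aligned}
\end{equation}
together with the constraints
\begin{equation}\label{e constr}
\rot E'=-\i H_3+g_{1,3},\qquad\rot H'=\i D_3+g_{2,3}.
\end{equation}
By \eqref{e sys}, $\Div g_j=0$, that is, $\pa_zg_{j,3}=-\Div'g_j'$. Integrating $\pa_z\|g_{j,3}\|_{-1}^2$, we get
\begin{equation}\label{e g3}
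\sup_z\|g_{j,3}(z)\|_{-1}\le2\delta,\qquad j=1,2 .
\end{equation}

Let $U^\sharp:=(E',D_3,H',H_3)$. By \eqref{e evol},
\begin{equation}\label{e Usharp}
\|\pa_zU^\sharp(z)\|_{-1}\le C(\|U(z)\|+\|g(z)\|)
\end{equation}
on the whole line. Define $\vphi:=-\Lambda\Div'E'$, $\psi:=-\Lambda\Div'H'$, and
\[
w(z):=\|U^\sharp(z)\|_{-1},\qquad \Phi(z):=\re\bigl(\langle D_3,\vphi\rangle+\langle H_3,\psi\rangle\bigr).
\]
The function $w$ is continuous by \eqref{e Usharp}. The functions $D_3,H_3$ belong to $L^2(\R;L^2)$ and have $z$-derivatives in $L^2(\R;W^{-1,2})$. The functions $\vphi,\psi$ belong to $L^2(\R;W^{1,2})$ and have $z$-derivatives in $L^2(\R;L^2)$. Hence $\Phi$ is absolutely continuous on $\R$, may be differentiated by the product rule, and tends to $0$ at $\pm\infty$.

The identity $-\Delta'=-\nabla'\Div'+\rot^*\rot$ and \eqref{e constr} give
\begin{equation}\label{e Hodge}
E'=\nabla'\vphi+r,\qquad r:=\Lambda(E'+\rot^*\rot E'),\qquad \|\vphi\|+\|r\|\le C(w+\|g_{1,3}\|_{-1}).
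\end{equation}
The same holds for $H'$ and $\psi$, with $g_{2,3}$ in place of $g_{1,3}$.

\begin{lem}\label{l flux}
For a.a. $z$,
\[
\pa_z\Phi\ge\tfrac12\|U(z)\|^2-C\bigl(w(z)^2+\|g(z)\|^2\bigr).
\]
In particular,
\begin{equation}\label{e energy}
\|U\|^2\le C\int_\R w^2\,\d z+C\delta^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $F:=\curl E$, so that $\|F(z)\|\le C(\|U(z)\|+\|g(z)\|)$. From $\pa_zE'=\nabla'E_3+\sigma F'$ we get $\pa_z\vphi=E_3-\Lambda E_3-\Lambda\rot F'$. By \eqref{e evol} and \eqref{e Hodge},
\[
\pa_z\langle D_3,\vphi\rangle=\langle\ep E,E\rangle-\langle\ep'E',r\rangle-\langle\Lambda D_3,E_3\rangle-\langle D_3,\Lambda\rot F'\rangle .
\]
The last three terms are bounded by $C(w+\|g(z)\|)(\|U(z)\|+\|g(z)\|)$. The computation for $H$ is the same, with $\ep$ replaced by $1$ and $F=\curl H$. Adding the two and using $\ep\ge1$, we obtain the first statement. Integration over $\R$ gives \eqref{e energy}.
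\end{proof}

\subsection{The media below and above the layers.}

Let $\tau\ge1$ be a parameter. Split $U^\sharp=U^\sharp_\lo+U^\sharp_\hi$ into the parts with horizontal frequencies $|\xi'|\le\tau$ and $|\xi'|>\tau$. Accordingly, $w^2=w_\lo^2+w_\hi^2$ and $\Phi=\Phi_\lo+\Phi_\hi$.

\begin{lem}\label{l outer}
There are constants $\tau_*,c_0,C_1$, depending only on $b$, such that the following holds for $\tau\ge\tau_*$ and $\eta:=e^{C_1\tau R}\delta$:
\begin{gather}
\Phi(0)\ge c_0\tau\,w(0)^2-\eta^2,\qquad\Phi(h)\le\eta^2, \label{e faces}\\
\int_{\R\setminus(0,h)}w^2\,\d z\le\eta^2+C\tau^{-2}\|U\|^2 . \label{e outer w}
\end{gather}
\end{lem}

\begin{proof}
For $z\notin(0,h)$ the frequency cut-offs commute with $\ep$. So the corresponding parts $U_\lo$ and $U_\hi$ of $U$ solve \eqref{e evol}--\eqref{e constr} there, with the sources $g_\lo$ and $g_\hi$.

For the low part, $\|\pa_zU^\sharp_\lo\|\le C\tau\|U^\sharp_\lo\|+C\|g(z)\|$. Each of the intervals $(-R-1,-R)$ and $(R,R+1)$ contains a point where $\|U^\sharp\|\le C\delta$. Gronwall's inequality gives
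\begin{equation}\label{e lo}
w_\lo^2+|\Phi_\lo|\le2\|U^\sharp_\lo(z)\|^2\le e^{C\tau R}\delta^2,\qquad z\in[-R,0]\cup[h,R].
\end{equation}

For the high part, $w_\hi\le C\tau^{-1}\|U_\hi(z)\|$. Together with \eqref{e lo} and the choice of $\delta$, this proves \eqref{e outer w}. For $\tau\ge\tau_*$, the inequality of Lemma \ref{l flux} applied to $U_\hi$ becomes
\[
\pa_z\Phi_\hi\ge\tfrac14\|U_\hi(z)\|^2-C\|g(z)\|^2,\qquad z\notin(0,h).
\]
Integrating over the two half-lines, we get
\[
\Phi_\hi(h)\le C\delta^2,\qquad \int_{-\infty}^0\|U_\hi\|^2\,\d z\le4\Phi_\hi(0)+C\delta^2 .
\]
By \eqref{e Usharp} for $U_\hi$,
\[
w_\hi(0)^2\le2\int_{-\infty}^0w_\hi\,\|\pa_zU^\sharp_\hi\|_{-1}\,\d z\le\frac C\tau\Bigl(\int_{-\infty}^0\|U_\hi\|^2\,\d z+\delta^2\Bigr).
\]
Thus $\Phi_\hi(0)\ge c_0\tau w_\hi(0)^2-C\delta^2$. Adding the low parts by means of \eqref{e lo}, we obtain \eqref{e faces}.
\end{proof}

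\subsection{A single patterned layer.}

Fix a layer $I=(z_{j-1},z_j)$, in which $\ep=\ep(x')$. Let $\Hs$ be $L^2(\R^2;\C^6)$ with the squared norm $\langle\ep E,E\rangle+\|H\|^2$. Writing its elements as $(E',E_3,H',H_3)$, define
\begin{align*}
A_0U&:=\bigl(\nabla'E_3,\ -\ep_3^{-1}\Div'(\ep'E'),\ \nabla'H_3,\ -\Div'H'\bigr),\\
BU&:=\bigl(-\i\sigma H',\ 0,\ \i\sigma\ep'E',\ 0\bigr),
\end{align*}
where $A_0$ has its maximal domain. Each of the two blocks of $A_0$ has the form $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, where $T=\nabla'$ is a closed operator between weighted $L^2$ spaces. So $A_0$ is self-adjoint. The matrix $\i\sigma$ is Hermitian and unitary, and therefore $B^*=-B$ and $\|B\|\le\sqrt b$. Thus \eqref{e A} holds.

Equations \eqref{e evol} say that
\[
\pa_zU=AU+f\quad\text{on } I,\qquad f:=(\sigma g_1',0,\sigma g_2',0).
\]
This holds weakly against every vector of $\dom A_0=\dom A^*$, because smooth compactly supported fields are dense in $W^{1,2}(\R^2)$ and in $\{v\in L^2:\Div'v\in L^2\}$. Hence
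\begin{equation}\label{e V}
V:=(A+\i\la)^{-1}U\in L^2(I;\dom A_0),\qquad\pa_zV=AV+(A+\i\la)^{-1}f .
\end{equation}

The operator $A$ and its domain depend on the pattern. The next lemma shows that, up to controlled errors, the two quantities that determine the growth rate of $V$ do not.

\begin{lem}\label{l compare}
For a.a. $z\in I$,
\[
w\le C\|V\|,\qquad\|V\|\le C(w+\delta),\qquad\bigl|\langle A_0V,V\rangle-2\Phi\bigr|\le C(w+\delta)^2 .
\]
\end{lem}

\begin{proof}
We have $U=A_0V+(B+\i\la)V$. Every component of $(A_0V)^\sharp$ is a gradient or a divergence of a function with $L^2$ norm at most $C\|V\|$. This gives the first inequality.

For the other two, put
\[
Z:=\bigl((\ep')^{-1}\nabla'\Lambda D_3,\ \vphi,\ \nabla'\Lambda H_3,\ \psi\bigr).
\]
Then $Z\in\dom A_0$ and $\|Z\|\le Cw$. By \eqref{e Hodge}, the electric part of $A_0Z$ is
\[
\bigl(E'-r,\ E_3-\ep_3^{-1}\Lambda D_3\bigr),
\]
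and the magnetic part is analogous. Using \eqref{e g3}, we get $\|U-A_0Z\|\le C(w+\delta)$. Therefore
\[
Y:=V-Z=(A+\i\la)^{-1}\bigl(U-A_0Z-(B+\i\la)Z\bigr)
\]
satisfies $\|Y\|+\|A_0Y\|\le C(w+\delta)$, by \eqref{e res}. This proves the second inequality. Since $A_0$ is symmetric, it also gives
\[
\langle A_0V,V\rangle=\langle A_0Z,Z\rangle+O\bigl((w+\delta)^2\bigr).
\]
In $\langle A_0Z,Z\rangle$ the weights cancel:
\begin{align*}
\langle A_0Z,Z\rangle&=2\re\bigl(\langle\nabla'\Lambda D_3,\nabla'\vphi\rangle+\langle\nabla'\Lambda H_3,\nabla'\psi\rangle\bigr)\\
&=2\Phi-2\re\bigl(\langle\Lambda D_3,\vphi\rangle+\langle\Lambda H_3,\psi\rangle\bigr)=2\Phi+O(w^2). \qedhere
\end{align*}
\end{proof}

\subsection{Crossing the interfaces.}

Let $\tau\ge\tau_*$ and $\eta=e^{C_1\tau R}\delta$ be as in Lemma \ref{l outer}. We increase $C_1$, if necessary, so that $\eta$ also dominates the bound of Lemma \ref{l source} for the source $f$ in every layer. The functions
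\[
M:=w^2+\eta^2,\qquad\nu:=1+\max(\Phi/M,\,0)
\]
are continuous on $[0,h]$.

In a layer $I$, take $V$ from \eqref{e V} and $V_*$ from Lemma \ref{l source}. Then $X:=V-V_*$ solves $\pa_zX=AX$. Let $m$ and $N$ be as in Lemma \ref{l rate}. Since $\|V_*\|+\|A_0V_*\|\le\eta$ and $\delta\le\eta$, Lemma \ref{l compare} gives
\[
C^{-1}M\le m\le CM,\qquad|Nm-2\Phi|\le CM\qquad\text{a.e. on } I .
\]
Hence
\[
C^{-1}\nu\le1+\max(N,0)\le C\nu\qquad\text{a.e. on } I,
\]
and all these constants are independent of $\tau$. Lemma \ref{l rate} and the identity $\pa_z\log m=2N$ now yield
\begin{equation}\label{e layer}
\nu(s)\le C(\nu(t)+\ell),\qquad M(t)\le C\exp\Bigl(C\int_s^t\nu\,\d z\Bigr)M(s)
\end{equation}
for a.a. $s<t$ in $I$. By continuity of $\nu$ and $M$, this holds for all $s\le t$ in the closure of $I$.

We pass through the layers twice. The first pass is downward. By \eqref{e faces}, $\nu(h)\le2$. Applying the first inequality in \eqref{e layer} to each layer in turn, we get
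\[
\nu\le\tau_0:=C_2^J\,\ell\qquad\text{on }[0,h],
\]
where $C_2\ge2$ depends only on $b$. Now we fix $\tau:=C_3\tau_0$, with $C_3=C_3(b)\geq 1$ so large that $\tau\ge\tau_*$, $c_0\tau\ge2\tau_0$, and the absorption below is possible. By \eqref{e faces},
\[
2\tau_0w(0)^2-\eta^2\le\Phi(0)\le\tau_0\bigl(w(0)^2+\eta^2\bigr).
\]
Thus $M(0)\le3\eta^2$.

The second pass is upward. The second inequality in \eqref{e layer} gives
\[
w^2\le M\le C^Je^{C\tau_0h}\eta^2\qquad\text{on }[0,h].
\]
Inserting this and \eqref{e outer w} into \eqref{e energy}, we obtain
\[
\|U\|^2\le\exp(C^J\ell R)\,\delta^2+C\tau^{-2}\|U\|^2 .
\]
The last term is absorbed by the left side. This proves \eqref{e goal} and Theorem \ref{t apriori}. \qed

\section{Proofs of Theorems \ref{t resolvent} and \ref{t lower}.}\label{s lower}

We again take $\alpha=1$ and write $\ell=\ell(h)$. Enlarging the design region, we may assume $L\ge1$.

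\begin{proof}[Proof of Theorem \ref{t resolvent}]
Put $P:=(\ep-1)E+f$. Extend $E$ to $\R^3$ as $G(1)P$, and let $H:=\i\curl(\Psi_1*P)$. Then
\[
\curl E=-\i H,\qquad\curl H=\i\ep E+\i f .
\]
Below, $\|E\|$ always means the norm in $L^2(\Omega)$.

\emph{Step 1. The radiated power.} Let $p^2:=\lim_{r\to\infty}\int_{|x|=r}|H|^2\,\d S$. By the outgoing condition, $p^2$ is the flux of $\re(E\times\overline H)$ at infinity. Since $\re\Div(E\times\overline H)=\re(\i E\cdot\overline f)$, we have
\begin{equation}\label{e power}
p^2\le\|E\|\,\|f\| .
\end{equation}

\emph{Step 2. The field in a spherical shell.} For $r\ge2L$, expand the Cartesian components of $H$ in outgoing spherical waves:
\[
H(r\theta)=\sum_{j\ge0}h_j^{(2)}(r)\,Y_j(\theta),\qquad\sum_{j\ge0}\|Y_j\|^2_{L^2(\Sph)}=p^2 .
\]
Here the components of $Y_j$ are spherical harmonics of degree $j$. The spherical Hankel functions satisfy
\begin{equation}\label{e Hankel}
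\frac{(2j-1)!!}{r^{j+1}}\le|h_j^{(2)}(r)|\le e^r\,\frac{(2j-1)!!}{r^{j+1}} .
\end{equation}
Both bounds follow from the explicit formulas in \cite[Sec.~10.49]{DLMF}. Indeed, $r^2|h_j^{(2)}|^2$ is a polynomial of degree $j$ in $r^{-2}$, with positive coefficients and leading coefficient $((2j-1)!!)^2$. Also, $r^{j+1}e^{\i r}h_j^{(2)}(r)$ is a polynomial in $r$ whose coefficient of $r^s$ has modulus at most $(2j-1)!!/s!$.

Let $n\ge L$ be an integer and $4L\le r\le9L$. By \eqref{e Hankel},
\begin{align*}
|h_j^{(2)}(r)|&\le e^{9L}(n/L)^n &&\text{for } j\le n,\\
|h_j^{(2)}(r)|&\le e^{9L}2^{-n}|h_j^{(2)}(2L)| &&\text{for } j>n .
\end{align*}
The sphere $|x|=2L$ lies at distance at least $1/2$ from $\Omega$, so $|H|\le CL^{3/2}\|P\|$ on it. These estimates bound $H$ in $L^2(\B_{9L}\setminus\B_{4L})$. The field $E=-\i\curl H$ is then bounded in a smaller shell by interior estimates for the Helmholtz equation. For $U=(E,H)$ we obtain
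\begin{equation}\label{e shell}
\|U\|_{L^2(\B_{8L}\setminus\B_{5L})}\le e^{CL}\bigl((n/L)^np+2^{-n}\|P\|\bigr).
\end{equation}

\emph{Step 3.} Take a smooth function $\chi$ that equals $1$ on $\B_{5L}$, is supported in $\B_{8L}$, and has $|\nabla\chi|\le1$. Apply Theorem \ref{t apriori} to $\chi U$, with $R=8L$ and with $z_J\le h$ in place of $h$. The source is $g=(\nabla\chi\times E,\ \nabla\chi\times H+\i f)$. By \eqref{e shell}, with $T:=C^J\ell$ and a suitable $C$,
\[
\|E\|\le e^{TL}\bigl(\|f\|+(n/L)^np+2^{-n}\|E\|\bigr).
\]
Choose $n:=\lceil4TL\rceil$, so that the last term can be absorbed. Since $\log T\le CJ\log\ell$, we get from \eqref{e power}
\[
\|E\|\le\exp(C^JL\,\ell\log\ell)\bigl(\|f\|+\|E\|^{1/2}\|f\|^{1/2}\bigr).
\]
The theorem follows after one more increase of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t lower}]
Let $\k=1+\i\beta\in K(\ep)$. By Proposition \ref{p closed}, $\beta\ge0$, and we may assume $\beta\le1$. Let $E=G(\k)P\ne0$, where $P=(\ep-1)E$. Put $v:=(G(\k)-G(1))P$. By \eqref{e G split}, \eqref{e G1}, and Cauchy's estimate for $\pa_\k G_1$,
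\[
\|v\|\le\beta e^{CL}\|E\| .
\]
The field $E_1:=E-v$ satisfies $E_1=G(1)[(\ep-1)E_1+(\ep-1)v]$. By Theorem \ref{t resolvent},
\[
\|E\|\le\|E_1\|+\|v\|\le(be^{\Theta}+1)\,\beta e^{CL}\|E\| .
\]
This is the required lower bound on $\beta$, with a larger constant in $\Theta$.
\end{proof}

\section{The proof of Theorem \ref{t disk}: resonances of thin disks.}\label{s disk}

Take $\alpha=1$, $d:=h_0$, $R:=L$, and $D:=\Omega_{R,d}$. In this section constants may depend on $b$ and $d$, and $R$ is large. It suffices to show that $1+(b-1)\chi_D$ has a quasi-eigenvalue $\k$ with
\begin{equation}\label{e want}
c\le\re\k\le1,\qquad|\im\k|\le e^{-cR}.
\end{equation}
Indeed, the disk shrunk by the factor $\re\k$ is then admissible and has the quasi-eigenvalue $\k/\re\k$. In terms of $P=(b-1)E$, we have to solve
\begin{equation}\label{e disk}
\bigl[(b-1)^{-1}-G(\k)\bigr]P=0,\qquad0\ne P\in L^2(D;\C^3).
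\end{equation}

Put $\omega:=\frac12+s$ and $\gamma:=\frac12+2s$. Here $s\in(0,\frac18)$ is fixed so small that
\begin{equation}\label{e guide}
\frac1{2\pi d}\int_\R\frac{4\sin^2(td/2)}{t^2}\,\frac{\d t}{t^2+\gamma^2-1/4}>\frac4{b-1}.
\end{equation}
This is possible because the integral tends to $\infty$ as $s\to0$. Let $n:=\lfloor\gamma R\rfloor$. Let $\Hs_n\subset L^2(D;\C^3)$ consist of the fields with $P(O_\vartheta x)=e^{\i n\vartheta}O_\vartheta P(x)$, where $O_\vartheta$ is the rotation by the angle $\vartheta$ about the $z$-axis. This subspace reduces all the operators below, and we work in it.

\emph{Step 1. Separation of the radiating part.} Let $\Pi_\xi$ be the orthogonal projection of $\C^3$ onto $\xi^\perp$. For $\im\k<0$, the Fourier symbol of $G(\k)$ is $\k^2(|\xi|^2-\k^2)^{-1}\Pi_\xi-(1-\Pi_\xi)$. Hence
\begin{equation}\label{e GMS}
G(\k)=-\Pi+\k^2M(\k^2)+S(\k).
\end{equation}
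Here $M(\mu)$ is the compression to $D$ of the Fourier multiplier $\chi_{\{|\xi|>\omega\}}(|\xi|^2-\mu)^{-1}\Pi_\xi$, which is analytic in $\mu\notin[\omega^2,\infty)$. The remaining term is
\[
S(\k):=\frac{\k^2}{(2\pi)^3}\int_0^\omega\frac{\mathcal F_{\bar\rho}^{\,*}\,\Pi_\theta\,\mathcal F_\rho}{\rho^2-\k^2}\,\rho^2\,\d\rho,\qquad(\mathcal F_\rho P)(\theta):=\int_De^{-\i\rho\theta\cdot x}P(x)\,\d x,
\]
where $\theta\in\Sph$ and $\mathcal F_\rho$ maps $\Hs_n$ to $L^2(\Sph;\C^3)$.

The Cartesian components of $P\in\Hs_n$ contain only the angular harmonics $e^{\i j\vartheta}$ with $|j-n|\le1$. Shifting the contour by $\i t$, $t>0$, we see that for $\zeta\in\C$,
\[
\Bigl|\int_0^{2\pi}e^{-\i\zeta\cos\vartheta+\i j\vartheta}\,\d\vartheta\Bigr|\le2\pi\exp\bigl(-jt+|\re\zeta|\sinh t+|\im\zeta|\cosh t\bigr).
\]
Fix $t$ with $\omega\sinh t<\gamma t$. Then, for a small $c_1>0$ and large $R$,
\[
\|\mathcal F_\rho\|\le e^{-cR}\qquad\text{if } 0\le\re\rho\le\omega,\quad|\im\rho|\le c_1 .
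\]
In the definition of $S$, replace the segment $[0,\omega]$ by the broken line with vertices $0$, $\i c_1$, $\omega+\i c_1$, $\omega$. This continues $S$ and the identity \eqref{e GMS} analytically to the rectangle
\begin{equation}\label{e rect}
\omega/(2\sqrt b)<\re\k<\omega-s/4,\qquad|\im\k|<c_1/2 .
\end{equation}
In this rectangle $S(\k)$ is compact and $\|S(\k)\|\le e^{-2c_2R}$, with some $c_2>0$.

Let $Y:=(b-1)^{-1}+\Pi$ and $Z(\mu):=\mu Y^{-1/2}M(\mu)Y^{-1/2}$. Equation \eqref{e disk} has a solution in $\Hs_n$ exactly when the operator
\begin{equation}\label{e pencil}
1-Z(\k^2)-Y^{-1/2}S(\k)Y^{-1/2}
\end{equation}
is not invertible.

\emph{Step 2. Real solutions of the problem without radiation.} Put $\mu_+:=(\omega-s/2)^2>1/4$. For $0<\mu\le\mu_+$, the operator $Z(\mu)$ is nonnegative, and its squared Hilbert--Schmidt norm is at most
\[
C|D|\int_{|\xi|>\omega}(|\xi|^2-\mu_+)^{-2}\,\d\xi\le CR^2 .
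\]
Let $\la_1(\mu)\ge\la_2(\mu)\ge\dots$ be its eigenvalues. They are continuous in $\mu$, and $\la_j(\mu)/\mu$ is nondecreasing. So each equation $\la_j(\mu)=1$ has at most one root $\mu_j\in(0,\mu_+]$, and there are at most $CR^2$ such roots in total. At $\mu_-:=\omega^2/(2b)<1/4$ we have
\[
\la_1(\mu_-)\le\frac{(b-1)\mu_-}{\omega^2-\mu_-}<\frac12 .
\]

Let us show that $\la_1(1/4)>1$ for large $R$. Take $0\ne\phi\in C_0^\infty(0,1)$, and put
\[
\psi(x'):=\phi\Bigl(\frac{R-|x'|}{\sqrt R}\Bigr)e^{\i n\vartheta},\qquad P:=\chi_{(0,d)}(z)\,(\sigma\nabla'\psi,0)\in\Hs_n,
\]
where $\vartheta$ is the polar angle of $x'$. This field is divergence free in $\R^3$, so $\langle YP,P\rangle=\|P\|^2/(b-1)$. On the support of $\psi$ we have $n/|x'|=\gamma+O(R^{-1/2})$, and each radial derivative contributes a factor $O(R^{-1/2})$. Therefore
\[
\|(\Delta'+\gamma^2)\nabla'\psi\|\le CR^{-1/2}\|\nabla'\psi\| .
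\]
So the horizontal Fourier transform of $P$ concentrates on the circle $|\xi'|=\gamma$ as $R\to\infty$. Since $\gamma>\omega$, the lower limit of $\langle M(1/4)P,P\rangle/\|P\|^2$ is at least the left side of \eqref{e guide}. Thus $\frac14\langle M(1/4)P,P\rangle>\langle YP,P\rangle$, which gives $\la_1(1/4)>1$. It follows that $1-Z(\mu)$ is not invertible at some $\mu_1\in(\mu_-,1/4)$.

\emph{Step 3. Perturbation.} By the bound on the number of roots, there is $\mu_*\in[1/4,\mu_+)$ at distance at least $cR^{-2}$ from $\mu_+$ and from all the roots $\mu_j$. The monotonicity of $\la_j(\mu)/\mu$ then gives $|\la_j(\mu_*)-1|\ge cR^{-2}$ for all $j$. Consider the rectangle
\[
\mathcal R:=\{\mu_-\le\re\mu\le\mu_*,\ |\im\mu|\le e^{-c_2R}\}.
\]
For large $R$, the square root maps it into \eqref{e rect}.

On the vertical sides of $\mathcal R$ we have $\|(1-Z(\mu))^{-1}\|\le CR^2$, because this holds at their real points and $\|\pa_\mu Z\|\le C$. On the horizontal sides we use
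\[
-\frac1{\im\mu}\,\im\frac{1-Z(\mu)}{\mu}=\frac1{|\mu|^2}+\frac1{\im\mu}\,Y^{-1/2}\bigl(\im M(\mu)\bigr)Y^{-1/2}\ge\frac1{|\mu|^2},
\]
which gives $\|(1-Z(\mu))^{-1}\|\le Ce^{c_2R}$. Consequently, for large $R$,
\[
\bigl\|(1-Z(\mu))^{-1}Y^{-1/2}S(\sqrt\mu)Y^{-1/2}\bigr\|\le Ce^{-c_2R}<1\qquad\text{on }\pa\mathcal R .
\]

We apply the operator version of Rouch\'e's theorem \cite{GS71}. It states that if $F_1$ and $F_2$ are analytic families of compact operators near $\mathcal R$, and $\|(1-F_1)^{-1}F_2\|<1$ on $\pa\mathcal R$, then $1-F_1$ and $1-F_1-F_2$ have the same number of points of non-invertibility in $\mathcal R$, counted with multiplicities. The family $1-Z$ has such a point, namely $\mu_1$. Hence \eqref{e pencil} is not invertible for some $\k$ with $\k^2\in\mathcal R$ and $\re\k>0$. This $\k$ satisfies \eqref{e want}, and Theorem \ref{t disk} is proved. \qed

\end{document}
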